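\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage[titletoc,title]{appendix}
\hypersetup{colorlinks=true}
\usepackage[totalwidth=480pt, totalheight=680pt]{geometry}

\title{A Short Proof of Olander's Generation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of Olander's theorem that on a regular Noetherian scheme $X$ of dimension $d$, the non-positive powers of an ample invertible sheaf generate $D^b_{coh}(X)$ in $d$ steps. For quasi-affine $X$ this bounds the Rouquier dimension by $d$. We kill the cycles of a complex $d+1$ times and make one induction over explicit subcomplexes of the result. This replaces the filtered derived category and the multiplicative filtration on morphisms used in the original proof.
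\end{abstract}

\section{Introduction}

This note gives a short proof that $D^b_{coh}(X) = \langle \{\mathcal{L}^{\otimes n}\}_{n \leq 0} \rangle_{d+1}$ whenever $\mathcal{L}$ is an ample invertible sheaf on a regular Noetherian scheme $X$ of dimension $d < \infty$. The result is due to Olander \cite[Theorem 2]{Ola21}, \cite[Theorem 4]{Ola23}, and the case $\mathcal{L} = \mathcal{O}_X$ settles Orlov's conjecture \cite[Conjecture 10]{Orl09} for smooth quasi-affine varieties. Peng \cite{Pen24} adapted Olander's argument to tame stacks, and Khromenkov \cite{Khr23} found another proof for smooth projective varieties. The affine case is older. There one can induct on the projective dimension of the cohomology, as in \cite{Chr98}, \cite[Lemma 2.5]{KK06} and \cite[Proposition 3.2]{AT15}, but this needs enough projectives.

Olander starts from an object $K_0$ and repeatedly cones off sums of shifted line bundles, obtaining morphisms $K_0 \to K_1 \to \cdots \to K_{d+1}$ which vanish on cohomology sheaves. The theorem follows once the composition is known to be zero, and this is where the work lies. In \cite{Ola21} it is done by using the filtered derived category of $\mathrm{QCoh}(X)$ to filter all Hom groups, checking that the filtration is multiplicative, and bounding its length with a spectral sequence. One could instead dualize Christensen's induction \cite{Chr98}, but that also means passing to quasi-coherent sheaves, bounding injective dimensions there, and building a second tower out of injectives.

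We keep Olander's tower and his final splitting step, but realize the tower as a chain of subcomplexes in which the boundaries of $K_{i+1}$ are \emph{exactly} the cycles of $K_i$. Reading such a chain diagonally gives exact sequences
$$
K_{d+1}^{n-d-1} \to K_d^{n-d} \to \cdots \to K_1^{n-1} \to Z^n(K_0) \to 0,
$$
and the vanishing of $K_0 \to K_{d+1}$ follows by induction on $n$ (Proposition \ref{prop-main}). Only bounded complexes of coherent sheaves appear. We need no injective resolutions or filtrations on Hom groups, nor the homotopy colimit and compactness arguments which produce the tower in \cite{Ola21}. Regularity enters, as it does there, through the standard vanishing of $\mathrm{Ext}^p$ between coherent sheaves for $p > d$, whose proof we recall. Olander's general theorem on compositions of morphisms which vanish on cohomology is not used; Appendix \ref{section-appendix} shows that it too follows from Proposition \ref{prop-main}.

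The diagonal complexes have precedents. Up to indexing, they form Deligne's d\'ecalage \cite[1.3.3]{Del71} of the filtration $(K_i)$. They are also a chain-level form of the observation, used by Bhatt \cite[Lemma 2.2]{Bha12}, that a morphism vanishing on cohomology carries $\tau_{\leq n}$ into $\tau_{\leq n-1}$. In Bhatt's lemma the number of morphisms needed grows with the amplitude of the complexes. The induction on $n$ is what removes this dependence here.

\section{Proof of the Theorem}

For a complex $(K, \partial)$ in an abelian category, write $Z(K)$ and $B(K)$ for the graded objects of cycles and boundaries, and $\tau_{\leq n}K$ for the subcomplex $\cdots \to K^{n-1} \to Z^n(K) \to 0$. A morphism out of $\tau_{\leq n}K$ in the derived category which vanishes on $\tau_{\leq n-1}K$ factors through $H^n(K)[-n]$. So we can prove that a morphism is zero one degree at a time, provided that at each step the cohomology of the target lies far enough below degree $n$. To arrange this, we let the target grow with $n$.

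\begin{prop}
\label{prop-main}
Let $d \geq 0$ and let $\mathcal{A}$ be an abelian category with $\mathrm{Ext}^p_{\mathcal{A}}(-,-) = 0$ for $p > d$. Let $K = K_0 \subset K_1 \subset \cdots \subset K_{d+1}$ be bounded complexes in $\mathcal{A}$ with $B(K_{i+1}) = Z(K_i)$ for $0 \leq i \leq d$. Then the inclusion $K \to K_{d+1}$ is zero in $D^b(\mathcal{A})$.
\end{prop}

\begin{proof}
For $n \in \mathbf{Z}$ consider
$$
C_n = \bigl( \cdots \to K_{d+1}^{n-d-2} \to K_{d+1}^{n-d-1} \to K_d^{n-d} \to \cdots \to K_1^{n-1} \to Z^n(K_0) \to 0 \to \cdots \bigr),
$$
whose term in degree $j < n$ is $K^j_{\min(n-j,\, d+1)}$. For $0 \leq i \leq d$, the hypothesis says that $\partial$ maps $C_n^{n-i-1} = K_{i+1}^{n-i-1}$ onto $Z^{n-i}(K_i)$, which is the kernel of $\partial$ on $C_n^{n-i}$. Hence $C_n$ is a subcomplex of $K_{d+1}$ and is exact in degrees $\geq n-d$. In $D^b(\mathcal{A})$ it is therefore a finite iterated extension of the objects $H^j(C_n)[-j]$ with $n - j > d$, so that
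\begin{equation}
\label{eq-vanishing}
\mathrm{Hom}_{D^b(\mathcal{A})}(H^n(K)[-n], C_n) = 0.
\end{equation}

Comparing terms shows that $\tau_{\leq n}K \subset C_n \subset C_{n+1}$. We claim that the inclusion $u_n : \tau_{\leq n}K \to C_n$ is zero in $D^b(\mathcal{A})$ for every $n$. For $n \ll 0$ its source is zero. Suppose $u_{n-1} = 0$. The restriction of $u_n$ to $\tau_{\leq n-1}K$ is $u_{n-1}$ followed by $C_{n-1} \subset C_n$, so it vanishes. By the distinguished triangle
$$
\tau_{\leq n-1}K \to \tau_{\leq n}K \to H^n(K)[-n] \to (\tau_{\leq n-1}K)[1],
$$
$u_n$ factors through $H^n(K)[-n]$, and (\ref{eq-vanishing}) gives $u_n = 0$. This proves the claim. For $n \gg 0$ we have $\tau_{\leq n}K = K$, so $K \to K_{d+1}$ factors through $u_n = 0$.
\end{proof}

We apply this to $\mathcal{A} = \mathrm{Coh}(X)$ with $X$ Noetherian. The natural functor $D^b(\mathrm{Coh}(X)) \to D^b_{coh}(X)$ is an equivalence \cite[\href{https://stacks.math.columbia.edu/tag/0FDB}{Tag 0FDB}]{stacks}, and we identify the two categories. Two standard lemmas supply the hypotheses of the proposition. The first is in \cite[\href{https://stacks.math.columbia.edu/tag/0FZ3}{Tag 0FZ3}]{stacks}, and the second is the usual way of killing cycles.

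\begin{lemma}
\label{lemma-ext}
If $\mathcal{F}, \mathcal{G}$ are coherent sheaves on a regular Noetherian scheme $X$ of dimension $d < \infty$, then $\mathrm{Ext}^p_X(\mathcal{F}, \mathcal{G}) = 0$ for $p > d$.
\end{lemma}

\begin{proof}
The global dimension of a regular local ring is its Krull dimension, so the coherent sheaf $\mathcal{E}xt^q(\mathcal{F}, \mathcal{G})$ has zero stalk wherever $\dim \mathcal{O}_{X,x} < q$. Its support thus has dimension at most $d - q$, and Grothendieck's vanishing theorem gives $H^r(X, \mathcal{E}xt^q(\mathcal{F}, \mathcal{G})) = 0$ for $r + q > d$. Now apply the local-to-global spectral sequence for Ext.
\end{proof}

\begin{lemma}
\label{lemma-kill}
Let $\mathcal{L}$ be an ample invertible sheaf on a Noetherian scheme $X$. Every bounded complex $K$ of coherent sheaves is a subcomplex of another such complex $K'$, where $B(K') = Z(K)$ and $K'/K$ is a finite direct sum of shifts of negative powers of $\mathcal{L}$.
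\end{lemma}

\begin{proof}
By ampleness, every coherent sheaf is a quotient of a finite direct sum of negative powers of $\mathcal{L}$ \cite[\href{https://stacks.math.columbia.edu/tag/01Q3}{Tag 01Q3}]{stacks}. Choose surjections $\pi^j : P^j \to Z^{j+1}(K)$ from such sums, with $P^j = 0$ when $Z^{j+1}(K) = 0$. Let $(K')^j = K^j \oplus P^j$, with differential $(x, y) \mapsto (\partial x + \pi^j y, 0)$. This map has image $Z(K)$, so it squares to zero, and $K'/K = \bigoplus_j P^j[-j]$.
\end{proof}

Recall the notation of \cite{Rou08}. For a set $S$ of objects of a triangulated category, $\langle S \rangle_1$ consists of the direct summands of finite direct sums of shifts of objects of $S$. Inductively, $\langle S \rangle_{i+1}$ consists of the direct summands of objects $E$ lying in a distinguished triangle $E' \to E \to E'' \to E'[1]$ with $E' \in \langle S \rangle_i$ and $E'' \in \langle S \rangle_1$.

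\begin{thm}[Olander]
\label{thm-main}
If $\mathcal{L}$ is an ample invertible sheaf on a regular Noetherian scheme $X$ of dimension $d < \infty$, then
$$
D^b_{coh}(X) = \langle \{\mathcal{L}^{\otimes n}\}_{n \leq 0} \rangle_{d+1}.
$$
For $X$ quasi-affine, this gives $D^b_{coh}(X) = \langle \mathcal{O}_X \rangle_{d+1}$.
\end{thm}

In the quasi-affine case the Rouquier dimension of $D^b_{coh}(X)$ is therefore at most $d$. For $X$ of finite type over a field this matches Rouquier's lower bound \cite[Proposition 7.17]{Rou08}.

\begin{proof}
Put $S = \{\mathcal{L}^{\otimes n}\}_{n \leq 0}$ and let $K$ be a bounded complex of coherent sheaves. Applying Lemma \ref{lemma-kill} $d+1$ times gives $K = K_0 \subset K_1 \subset \cdots \subset K_{d+1}$ with $B(K_{i+1}) = Z(K_i)$ and $K_{i+1}/K_i \in \langle S \rangle_1$. The exact sequences
$$
0 \to K_i/K \to K_{i+1}/K \to K_{i+1}/K_i \to 0
$$
show that $K_{d+1}/K \in \langle S \rangle_{d+1}$. By Lemma \ref{lemma-ext} and Proposition \ref{prop-main}, $K \to K_{d+1}$ is zero in $D^b_{coh}(X)$, so its cone $K_{d+1}/K$ has $K[1]$ as a direct summand. Hence $K \in \langle S \rangle_{d+1}$. When $X$ is quasi-affine, $\mathcal{O}_X$ is ample and we take $\mathcal{L} = \mathcal{O}_X$.
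\end{proof}

\begin{remark}
The proof of (\ref{eq-vanishing}) only involves Ext groups out of $H^n(K)$, and Lemma \ref{lemma-kill} only needs the surjections $\pi^j$. So let $\mathcal{A}$ be any abelian category, and let $S$ be a set of objects such that every object is a quotient of a finite direct sum of members of $S$. The same proof shows that $K \in D^b(\mathcal{A})$ lies in $\langle S \rangle_{d+1}$ whenever $\mathrm{Ext}^p_{\mathcal{A}}(H^n(K), -) = 0$ for all $n$ and all $p > d$. This includes the variant for ample families of invertible sheaves noted in \cite{Ola21}.
\end{remark}

\begin{appendices}

\section{Morphisms Vanishing on Cohomology}
\label{section-appendix}

We also recover \cite[Theorem 1]{Ola21}. Nothing above depends on this appendix.

\begin{thm}[Olander]
\label{thm-ghost}
On a regular Noetherian scheme $X$ of dimension $d < \infty$, a chain $K_0 \to K_1 \to \cdots \to K_{d+1}$ in $D^b_{coh}(X)$ composes to zero if each arrow is zero on all cohomology sheaves.
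\end{thm}

\begin{proof}
Represent the $K_i$ by bounded complexes of coherent sheaves. For $i = 0, \dots, d$ in turn, write $K_i \to K_{i+1}$ as $s^{-1}f$, where $f : K_i \to M$ is a map of such complexes and $s : K_{i+1} \to M$ is a quasi-isomorphism, and replace $K_{i+1}$ by the mapping cylinder of $f$. The arrows are now inclusions, and the hypothesis reads $Z(K_i) \subset B(K_{i+1})$.

Put $L_0 = K_0$ and $L_{i+1} = K_{i+1} \cap \partial^{-1}(K_i)$. These are subcomplexes with $L_i \subset K_i \subset L_{i+1}$ and $Z(L_i) = Z(K_i)$. Moreover
$$
B(L_{i+1}) = B(K_{i+1}) \cap K_i = Z(K_i) = Z(L_i).
$$
By Lemma \ref{lemma-ext} and Proposition \ref{prop-main}, $K_0 \to L_{d+1}$ is zero in $D^b_{coh}(X)$, and hence so is $K_0 \to K_{d+1}$.
\end{proof}

\end{appendices}

\end{document}
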